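\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\B{\mathcal B}
\def\F{\mathcal F}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{An exchange axiom for Coxeter matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelfand and Serganova extended the notion of a matroid from the
symmetric groups to all finite reflection groups. The resulting Coxeter
matroids are defined by a maximality condition, and a counterpart of
the basis exchange axiom that does not refer to orderings has been
available only in special cases. We give such an axiom for every finite
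reflection group and every parabolic subgroup. For symplectic and
orthogonal matroids of arbitrary rank it involves at most two exchanges.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{GS87} Gelfand and Serganova attached to a finite reflection
group $W$ and a parabolic subgroup $P$ a class of subsets of $W/P$, now
called Coxeter matroids. For symmetric groups these are the ordinary
matroids and the flag matroids. The other classical Weyl groups give
the symplectic matroids of \cite{BGW98a} and the orthogonal matroids of
\cite{VW01}. An account of the theory is the book \cite{BGW03}.

The definition generalises the description of matroids by the greedy
algorithm: there has to be a greatest element for every Weyl chamber.
Two equivalent conditions are known in general. One says that the edges
of a certain polytope are parallel to roots (\cite{GS87},
\cite{BGW03}). The other is the increasing exchange property of
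\cite{BGW98b}, which again has to be tested for every chamber. The
usual exchange axiom for matroids is of a different kind. It speaks of
two bases and one element of the ground set, and of no ordering.

Axioms of this kind are known for Lagrangian symplectic matroids, or
delta-matroids (\cite{Bo87}), and for even delta-matroids
(\cite{We93}). The strong exchange property makes sense for all $W/P$,
but in general it defines a smaller class; see \cite{BGW98b} and the
recent papers \cite{CDFS25}, \cite{CDFS26}. Already for symplectic
matroids of arbitrary rank a basis exchange axiom has been missing
(cf.\ \cite{BGW98a}, \cite{Ch03}), although Chow \cite{Ch03} found
axioms for their independent sets and Tu \cite{Tu20} for their
circuits. Here we solve this problem for all Coxeter matroids.

We let $W$ permute a finite ground set $J$ of vectors and regard the
elements of $W/P$ as functions on $J$, which take the place of the
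indicator functions of bases. Given $M\subseteq W/P$ and $x\in M$, we
draw an arrow from $c\in J$ to $sc$ whenever $s$ is a reflection with
$sx\in M$ and $x(c)<x(sc)$. We prove that $M$ is a Coxeter matroid if
and only if, for all $x,y\in M$, every element at which $x$ is smaller
than $y$ is joined by a path of such arrows to an element at which $x$
is larger than $y$. If $x$ takes $m+1$ values, a path has at most $m$
arrows, and this bound is sharp. For $m=1$ one recovers the axioms for
matroids and delta-matroids.

For symplectic matroids we have $m\leq 2$, and the axiom becomes a
short list of alternatives. One of them uses an auxiliary element which
need not occur in either basis, even up to sign. Such an element
appears in Chow's axioms too, and we show that it cannot be avoided. As
an application we prove that the admissible bases of any matroid
satisfying the tropical symplectic relations of Balla and Olarte
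\cite{BO23} form a symplectic matroid. It follows that every point of
their symplectic Dressian induces a subdivision into symplectic matroid
polytopes. For orthogonal matroids the list of alternatives is the same
except that a single sign change is not allowed.

The proof of the main theorem is short. Exchange graphs and the use of
their closed sets are standard for submodular systems (see
\cite{Fu05}), and the last step of our argument is the passage from
increasing exchange to maximality in \cite{BGW98b}. The point is to
take the graph on an orbit of $W$, so that one reflection contributes
several arrows. Related axioms for jump systems \cite{BC95} and for
discrete convex sets of classical type \cite{Iw26} concern sets of
lattice points, whereas ours involves only the bases.

\medskip

{\bf Outline of the paper.} Sections \ref{sec:def}--\ref{sec:thm} treat
an arbitrary finite reflection group. Section \ref{sec:def} contains
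the definitions and section \ref{sec:polytope} the fact about matroid
polytopes that we need. The exchange graph and the axiom are introduced
in section \ref{sec:graph}, and the main theorem is proved in section
\ref{sec:thm}. In section \ref{sec:BC} we work out the axiom for
symplectic matroids, and in section \ref{sec:iso} we apply it to
isotropic matroids. Orthogonal matroids are the subject of section
\ref{sec:D}.

\section{Coxeter matroids}
\label{sec:def}

Let $W$ be a finite reflection group in a Euclidean space $V$ and $R$ a
root system for $W$, not necessarily crystallographic. The reflection
for $\alpha\in R$ is
\begin{equation}\label{eq:refl}
s_\alpha v=v-\frac{2\langle\alpha,v\rangle}{\langle\alpha,\alpha\rangle}\,\alpha .
\end{equation}
A chamber is a connected component of the complement of the mirrors
$\alpha^\perp$. A root $\alpha$ is positive for the chamber $C$ if
$\langle w,\alpha\rangle>0$ for one, and then for all, $w\in C$.

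We fix an orbit $\Omega\subset V$ of $W$. The stabiliser $P$ of a point
of $\Omega$ is a parabolic subgroup, so that $\Omega\cong W/P$, and
every parabolic subgroup arises in this way.

\begin{defi}
For a chamber $C$ the {\sl Bruhat order} $\leq_C$ on $\Omega$ is the
partial order generated by the relations $x<_Cs_\alpha x$, where
$\alpha$ is positive for $C$ and $\langle\alpha,x\rangle<0$.
\end{defi}

In such a relation $s_\alpha x-x$ is a positive multiple of $\alpha$.
Therefore
\begin{equation}\label{eq:mono}
x<_Cy\quad\Longrightarrow\quad
\langle w,x\rangle<\langle w,y\rangle\quad\text{for all }w\in C.
\end{equation}

\begin{defi}\label{def:coxmat}
A nonempty subset $M\subseteq\Omega$ is a {\sl Coxeter matroid} if for
every chamber $C$ it has a greatest element with respect to $\leq_C$.
\end{defi}

\begin{defi}
A {\sl ground set} for $W$ is a finite $W$-stable subset $J\subset V$
that spans $V$. For $x\in V$ and $c\in J$ we write
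$x(c)=\langle x,c\rangle$.
\end{defi}

We fix a ground set $J$. A point $x$ is determined by the function
$c\mapsto x(c)$. The functions belonging to the points of $\Omega$
differ by permutations of $J$, so they all take the same set of values.

\begin{ex}\label{ex:typeA}
Let $W=S_n$ act on $\R^n$ and let $J$ be the standard basis. If
$\Omega$ consists of the indicator vectors of the $k$-element subsets
of $J$, then the Coxeter matroids in $\Omega$ are the sets of bases of
matroids of rank $k$.

If the points of $\Omega$ take the values $0,\ldots,m$, then
$x\in\Omega$ encodes the flag of subsets $\{x\geq l\}$,
$l=1,\ldots,m$, and one obtains the flag matroids. Representable ones
arise as follows (see \cite[Ch.\ 1]{BGW03}). Take surjective linear
maps $V_1\to\cdots\to V_m$ with $\dim V_l=|\{x\geq l\}|$ and a family
of vectors indexed by $J$ that spans $V_1$. Then the points
$x\in\Omega$ such that $\{x\geq l\}$ maps to a basis of $V_l$ for all
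$l$ form a flag matroid.
\end{ex}

\section{The matroid polytope}
\label{sec:polytope}

Let $M\subseteq\Omega$ be nonempty. Since $\Omega$ lies on a sphere,
$M$ is the set of vertices of the polytope $\conv(M)$.

\begin{defi}
An {\sl exchange root} of $x\in M$ is a root $\alpha$ such that
$\langle\alpha,x\rangle<0$ and $s_\alpha x\in M$. We denote the set of
exchange roots of $x$ by $R_x$.
\end{defi}

The next lemma comes from one direction of the theorem of Gelfand and
Serganova. We include its proof.

\begin{lemma}\label{le:cone}
Let $M$ be a Coxeter matroid and $x,y\in M$. Then
$y-x=\sum_{\alpha\in R_x}\lambda_\alpha\alpha$ with real coefficients
$\lambda_\alpha\geq0$.
\end{lemma}
\begin{proof}
Let $[x,x']$ be an edge of $\conv(M)$. Its normal cone consists of the
vectors $w$ for which $\langle w,\cdot\,\rangle$ attains its maximum on
$M$ at both $x$ and $x'$. This cone spans the hyperplane
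$(x'-x)^\perp$. By (\ref{eq:mono}) it meets no chamber, so it lies in
the union of the finitely many mirrors. Hence $(x'-x)^\perp$ is a
mirror, and $x'=x+t\alpha$ for a root $\alpha$ and some $t>0$. From
$|x'|=|x|$ we get
$t=-2\langle\alpha,x\rangle/\langle\alpha,\alpha\rangle$. Thus
$x'=s_\alpha x$ and $\alpha\in R_x$. The lemma follows because $y-x$
lies in the cone generated by the edges at $x$.
\end{proof}

\section{The exchange graph}
\label{sec:graph}

In this section $M$ is any nonempty subset of $\Omega$.

\begin{con}\label{con:graph} (The exchange graph.)\\
For $x\in M$ let $\Gamma_x$ be the directed graph on $J$ with an arrow
$c\to sc$ for every $c\in J$ and every reflection $s\in W$ such that
\[
sx\in M\qquad\text{and}\qquad x(c)<x(sc).
\]
As $(sx)(c)=x(sc)$, an arrow $c\to c'$ records a member of $M$ that is
obtained from $x$ by one reflection and has the larger value $x(c')$ at
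$c$. By a path we always mean a directed path. Since $x$ increases
along arrows, $\Gamma_x$ has no cycles, and if $x$ takes $m+1$ values
then no path has more than $m$ arrows.
\end{con}

\begin{lemma}\label{le:arrows}
The arrows of $\Gamma_x$ are exactly the $c\to s_\alpha c$ with
$\alpha\in R_x$ and $\langle\alpha,c\rangle>0$.
\end{lemma}
\begin{proof}
By (\ref{eq:refl}) we have
\[
x(s_\alpha c)-x(c)=-\frac{2\langle\alpha,x\rangle\langle\alpha,c\rangle}
{\langle\alpha,\alpha\rangle}.
\]
This is positive if and only if, after replacing $\alpha$ by $-\alpha$
if necessary, $\langle\alpha,x\rangle<0<\langle\alpha,c\rangle$.
\end{proof}

The following two lemmas pass from the graph to the exchange roots.

\begin{lemma}\label{le:closed}
Let $U\subseteq J$ be a subset such that no arrow of $\Gamma_x$ leaves
$U$. Then $\sum_{c\in U}\langle\alpha,c\rangle\leq0$ for every
$\alpha\in R_x$.
\end{lemma}
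\begin{proof}
If $c\in U$ and $\langle\alpha,c\rangle>0$, then $s_\alpha c\in U$ by
lemma \ref{le:arrows}, and
$\langle\alpha,s_\alpha c\rangle=-\langle\alpha,c\rangle$. Since
$s_\alpha$ is injective, the positive terms of the sum are cancelled by
distinct negative terms.
\end{proof}

\begin{lemma}\label{le:descent}
Let $w\in V$, and suppose that $\Gamma_x$ contains a path from $c$ to
$c'$ with $\langle w,c\rangle>\langle w,c'\rangle$. Then
$\langle w,\alpha\rangle>0$ for some $\alpha\in R_x$.
\end{lemma}
\begin{proof}
The function $\langle w,\cdot\,\rangle$ decreases along some arrow of
the path. Write this arrow as $p\to s_\alpha p$ with $\alpha\in R_x$
and $\langle\alpha,p\rangle>0$. Then
\[
0<\langle w,p-s_\alpha p\rangle=
\frac{2\langle\alpha,p\rangle}{\langle\alpha,\alpha\rangle}\,
\langle w,\alpha\rangle.\qedhere
\]
\end{proof}

\begin{defi}\label{def:axiom}
We say that $M$ satisfies the {\sl exchange axiom} if the following
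holds.
\begin{itemize}
\item[(E)] For all $x,y\in M$ and all $c\in J$ with $x(c)<y(c)$ there
is a path in $\Gamma_x$ from $c$ to an element $c'$ with $x(c')>y(c')$.
\end{itemize}
\end{defi}

\begin{ex}
For the $k$-element subsets of example \ref{ex:typeA} every path is a
single arrow. The axiom then says that for $A,B\in M$ and
$b\in B\setminus A$ there is $a\in A\setminus B$ such that
$(A\setminus\{a\})\cup\{b\}\in M$. This is one of the standard forms of
the basis exchange axiom.
\end{ex}

\section{The exchange theorem}
\label{sec:thm}

\begin{thm}\label{thm:main}
Let $W$ be a finite reflection group, $\Omega$ an orbit and $J$ a
ground set. A nonempty subset $M\subseteq\Omega$ is a Coxeter matroid
if and only if it satisfies the exchange axiom {\rm(E)}.
\end{thm}
\begin{proof}
Let $M$ be a Coxeter matroid, $x,y\in M$ and $x(c)<y(c)$. Let $U$
consist of $c$ and all elements that can be reached from $c$ by a path
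in $\Gamma_x$. No arrow leaves $U$, so lemmas \ref{le:cone} and
\ref{le:closed} give
\[
\sum_{p\in U}\big(y(p)-x(p)\big)=
\sum_{\alpha\in R_x}\lambda_\alpha\sum_{p\in U}\langle\alpha,p\rangle
\leq0 .
\]
The term for $p=c$ on the left is positive. Hence the term for some
$c'\in U$ is negative, and (E) holds.

\smallskip

Conversely, assume (E) and let $C$ be a chamber. Choose $w\in C$ such
that $\langle w,\cdot\,\rangle$ is injective on $J$, and number the
elements of $J$ so that
\[
\langle w,c_1\rangle>\langle w,c_2\rangle>\cdots>\langle w,c_N\rangle .
\]
Since $J$ spans $V$, there is a unique $y\in M$ for which the sequence
$(y(c_1),\ldots,y(c_N))$ is lexicographically largest.

Let $x\in M$ be different from $y$, and let $i$ be the first index with
$x(c_i)\neq y(c_i)$. Then $x(c_i)<y(c_i)$. By (E) there is a path in
$\Gamma_x$ from $c_i$ to some $c_j$ with $x(c_j)>y(c_j)$. The choice of
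$i$ forces $j>i$, so $\langle w,c_i\rangle>\langle w,c_j\rangle$. By
lemma \ref{le:descent} some exchange root $\alpha$ of $x$ is positive
for $C$. Then $s_\alpha x\in M$ and $x<_Cs_\alpha x$.

Thus no element of $M$ other than $y$ is maximal for $\leq_C$. As $M$
is finite, $y$ is its greatest element.
\end{proof}

In particular the validity of (E) does not depend on the ground set.
In the integral case the paths can be chosen simultaneously. For
ordinary matroids this is the bijective exchange theorem of Brualdi
\cite{Br69}.

\begin{prop}
Let $M$ be a Coxeter matroid and $x,y\in M$, and suppose that the
numbers $\delta(c)=y(c)-x(c)$ are integers. Then there is a family of
paths in $\Gamma_x$ such that for every $c\in J$ exactly
$\max\{\delta(c),0\}$ of them start at $c$ and exactly
$\max\{-\delta(c),0\}$ of them end at $c$.
\end{prop}
\begin{proof}
With the coefficients of lemma \ref{le:cone}, give the arrow
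$p\to s_\alpha p$ the weight $\lambda_\alpha\langle\alpha,p\rangle\geq0$.
The net outflow at $c$ is then
$\sum_\alpha\lambda_\alpha\langle\alpha,c\rangle=\delta(c)$. By the
integrality theorem for network flows there is also a nonnegative
integral flow with these net outflows. Since $\Gamma_x$ has no cycles,
it is a sum of paths of the required kind.
\end{proof}

The bound on the length of paths in construction \ref{con:graph}
cannot be lowered, even for representable flag matroids.

\begin{prop}
For every $m\geq2$ there are a flag matroid $M$ whose members take the
values $0,\ldots,m$, members $x,y\in M$ and an element $c$ with
$x(c)<y(c)$ such that every path as in {\rm(E)} has $m$ arrows.
\end{prop}
\begin{proof}
Let $J=\{p_1,p_2,c_1,\ldots,c_{m-1},q_1,q_2\}$. Put
\[
x(p_i)=y(q_i)=0,\qquad x(c_l)=y(c_l)=l,\qquad x(q_i)=y(p_i)=m .
\]
Let $V_l$ be the $\Q$-vector space with basis
$\{x\geq l\}=\{c_l,\ldots,c_{m-1},q_1,q_2\}$. The map $V_l\to V_{l+1}$
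fixes the common basis vectors; it sends $c_l$ to $c_{l+1}$ if $l<m-1$
and to $q_2-q_1$ if $l=m-1$. In $V_1$ put $p_1=q_1+c_1$ and
$p_2=q_2-c_1$. Let $M$ be the flag matroid defined by these data as in
example \ref{ex:typeA}.

We have $p_1=q_1+c_l$ and $p_2=q_2-c_l$ in $V_l$ for $l<m$, and
$p_1=q_2$ and $p_2=q_1$ in $V_m$. It follows that $x,y\in M$. There is
an arrow $u\to v$ in $\Gamma_x$ exactly if $x(u)<x(v)$ and the
coefficient of $v$ in the image of $u$ in $V_l$ is nonzero for all $l$
with $x(u)<l\leq x(v)$. The space $V_1$ excludes the arrows
$p_i\to c_l$ for $l\geq2$ and $p_i\to q_j$ for $i\neq j$. The space
$V_m$ excludes $p_i\to q_i$. For $l<m-1$ the space $V_{l+1}$ excludes
all arrows from $c_l$ other than $c_l\to c_{l+1}$. So $x$ increases by
exactly $1$ along every arrow. For $c=p_1$ a path as in (E) has to end
at $q_1$ or $q_2$, and therefore has $m$ arrows.
\end{proof}

\section{Root systems of types $B$ and $C$}
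\label{sec:BC}

The root systems $B_n$ and $C_n$ have the same Weyl group, the group of
signed permutations. As ground set we take $\{\pm e_1,\ldots,\pm e_n\}$,
written as $J=\{1,\ldots,n,\bar1,\ldots,\bar n\}$ with the involution
$c\mapsto\bar c$. For distinct $c,c'\in J$ exactly one reflection maps
$c$ to $c'$. It interchanges $c$ with $c'$ and $\bar c$ with
$\bar c'$, and fixes all other elements.

A subset $A\subset J$ is admissible if $A\cap\bar A=\emptyset$. We
identify $A$ with the sum of its elements in $\R^n$, that is, with the
function which is $1$ on $A$, $-1$ on $\bar A$ and $0$ elsewhere. The
set $J_k$ of admissible $k$-element subsets is then an orbit of $W$.

\begin{defi} (\cite{BGW98a}, \cite{BGW03})
A {\sl symplectic matroid} of rank $k$ is a Coxeter matroid
$\B\subseteq J_k$ for the group of signed permutations. Its members are
called bases.
\end{defi}

We call $z\in J$ {\sl free} for $A$ if $z\notin A\cup\bar A$. We write
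$A-a+z$ for $(A\setminus\{a\})\cup\{z\}$. For $a,a'\in A$, possibly
equal, we put
\[
A^{a,a'}=(A\setminus\{a,a'\})\cup\{\bar a,\bar a'\}.
\]

\begin{thm}\label{thm:sympl}
A nonempty family $\B\subseteq J_k$ is a symplectic matroid if and only
if the following two conditions hold for all $A,B\in\B$.
\begin{itemize}
\item[(S1)] For every $b\in B$ that is free for $A$ there is
$a\in A\setminus B$ with $A-a+b\in\B$.
\item[(S2)] For every $a\in A\setminus B$ at least one of the following
is true:
\begin{itemize}
\item[(a)] $A-a+b\in\B$ for some $b\in B$ that is free for $A$;
\item[(b)] $A^{a,a'}\in\B$ for some $a'\in A\setminus B$;
\item[(c)] $A-a+z\in\B$ and $A-a'+\bar z\in\B$ for some
$a'\in A\setminus B$ and some $z$ that is free for $A$.
\end{itemize}
\end{itemize}
In {\rm(b)} and {\rm(c)} the element $a'$ may be equal to $a$.
\end{thm}
\begin{proof}
The function $A$ takes only the values $-1,0,1$. With $a,a'\in A$ and
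$z$ free for $A$, the arrows of $\Gamma_A$ are therefore the following:
\[
\begin{array}{ccl}
z\to a\ \text{ and }\ \bar a\to\bar z&\quad\text{if}\quad&A-a+z\in\B,\\[1mm]
\bar a\to a'&\text{if}&A^{a,a'}\in\B.
\end{array}
\]
The elements $c$ with $A(c)<B(c)$ are the $b\in B$ that are free for
$A$ and the $\bar a$ with $a\in A\setminus B$. The elements $c'$ with
$A(c')>B(c')$ are their images under the involution.

A path as in (E) that starts at $b$ is an arrow $b\to a$ with
$a\in A\setminus B$. Its existence is condition (S1). A path as in (E)
that starts at $\bar a$ has one of the forms
\[
\bar a\to\bar b,\qquad\bar a\to a',\qquad\bar a\to\bar z\to a',
\]
where $b\in B$ and $z$ are free for $A$ and $a'\in A\setminus B$. These
are the alternatives (a), (b) and (c). So (S1) and (S2) together are
the axiom (E), and theorem \ref{thm:main} applies.
\end{proof}

\begin{rem}
For $k=n$ no element is free. Only (b) remains, and this is Bouchet's
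axiom for delta-matroids \cite{Bo87}. As is well known, already here
one cannot require the same exchange to be possible in $A$ and in $B$.
For example, the bases $\bar1\bar2\bar3$, $1\bar2\bar3$, $\bar12\bar3$,
$\bar1\bar23$, $123$ form a symplectic matroid. In the first of them
one sign can be changed but not two, and in the last one two signs can
be changed but not one.
\end{rem}

The element $z$ in (c) may lie outside
$A\cup\bar A\cup B\cup\bar B$. The next proposition shows that this is
unavoidable.

\begin{prop}\label{prop:universal}
Let $n=k+1$, and let $\F$ be an arbitrary family of admissible
$k$-element subsets of $J\setminus\{n,\bar n\}$. Then
\[
\B=\F\cup\{A\in J_k\mid n\in A\text{ or }\bar n\in A\}
\]
is a symplectic matroid.
\end{prop}
\begin{proof}
Let $A,B\in\B$. If $A\in\F$, then $n$ and $\bar n$ are the only
elements free for $A$, and either of them can replace any element of
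$A$. This gives (S1), and it gives (c) with $a'=a$.

Now let $A$ contain an element $t\in\{n,\bar n\}$. Then (b) holds with
$a'=a$. Let $b\in B$ be free for $A$. If there is $a\in A\setminus B$
with $a\neq t$, then $A-a+b$ contains $t$ and lies in $\B$. Otherwise
$A\setminus B=\{t\}$ and $A-t+b=B$. So (S1) holds.
\end{proof}

\begin{cor}
For $k\geq3$, symplectic matroids of rank $k$ cannot be characterised
by a condition on pairs $A,B\in\B$ that depends only on the members of
$\B$ contained in $A\cup\bar A\cup B\cup\bar B$.
\end{cor}
\begin{proof}
If such a condition holds in all symplectic matroids, then by
proposition \ref{prop:universal} it holds in every family $\F$. But
$\F=\{\{1,\ldots,k\},\{\bar1,\ldots,\bar k\}\}$ violates (S2).
\end{proof}

\section{Isotropic matroids}
\label{sec:iso}

We keep the notation of section \ref{sec:BC} and assume
$2\leq k\leq n$. The Pl\"ucker coordinates of a $k$-dimensional
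isotropic subspace of the standard symplectic space of dimension $2n$
satisfy the relations $\sum_i\pm p_{I\cup\{i,\bar i\}}=0$, one for each
subset $I\subset J$ with $k-2$ elements. Their tropical versions were
introduced in \cite{BO23}. For matroids they read as follows.

\begin{defi}
An ordinary matroid $N$ of rank $k$ on $J$ is {\sl isotropic} if there
is no subset $I\subset J$ with $k-2$ elements such that
$I\cup\{i,\bar i\}$ is a basis of $N$ for exactly one
$i\in\{1,\ldots,n\}$.
\end{defi}

For the matroid of an isotropic subspace the following statement is
proved in \cite{BGW98a}. With the exchange axiom no representation is
needed.

\begin{thm}\label{thm:iso}
An isotropic matroid has an admissible basis, and its admissible bases
form a symplectic matroid.
\end{thm}
\begin{proof}
Take a basis of $N$ that contains as few pairs $\{i,\bar i\}$ as
possible, and suppose that it has the form $I\cup\{i,\bar i\}$ with
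$|I|=k-2$. Then $I\cup\{j,\bar j\}$ is a basis for some $j\neq i$, and
$j,\bar j\notin I$. By basis exchange $I\cup\{i,j\}$ or
$I\cup\{i,\bar j\}$ is a basis. It contains fewer pairs, a
contradiction. Hence the family $\B$ of admissible bases is nonempty.

Let $A,B\in\B$. If $b\in B$ is free for $A$, then $A-a+b$ is a basis of
$N$ for some $a\in A\setminus B$, and this basis is admissible. This
proves (S1).

Let $a\in A\setminus B$, and choose $b\in B\setminus A$ such that
$A-a+b$ is a basis of $N$. If $b$ is free for $A$ we have (a), and if
$b=\bar a$ we have (b). Otherwise $b=\bar a'$ for some $a'\in A$
different from $a$. Here $a'\notin B$, because $B$ is admissible. Put
$I=A\setminus\{a,a'\}$. The contraction $N/I$ has rank $2$, and
$\{a,a'\}$ and $\{a',\bar a'\}$ are among its bases. Since $N$ is
isotropic, $N/I$ has a basis $\{z,\bar z\}\neq\{a',\bar a'\}$. There
are two cases.

If $\{z,\bar z\}=\{a,\bar a\}$, then $\bar a$ is not a loop of $N/I$.
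So it forms a basis together with $a'$ or with $\bar a'$. Thus
$A^{a,a}$ or $A^{a,a'}$ lies in $\B$, and we have (b).

Otherwise $z$ is free for $A$. We apply the symmetric exchange property
of matroids (\cite{Br69}) to the bases $\{a,a'\}$ and $\{z,\bar z\}$.
After interchanging $z$ and $\bar z$ if necessary, both $\{z,a'\}$ and
$\{a,\bar z\}$ are bases of $N/I$. This is (c).

Now the assertion follows from theorem \ref{thm:sympl}.
\end{proof}

\begin{ex}
Let $n=4$, and let $N$ be the matroid of rank $2$ with the parallel
classes $\{1,3,4\}$ and $\{\bar1,2,\bar4\}$ and the loops
$\bar2,\bar3$. It is isotropic, as $\{1,\bar1\}$ and $\{4,\bar4\}$ are
bases. For $A=\{1,2\}$, $B=\{\bar1,3\}$ and $a=2$ neither (a) nor (b)
holds. Alternative (c) holds with $z=\bar4$ and $a'=1$; the two bases
are $\{1,\bar4\}$ and $\{2,4\}$.
\end{ex}

Let $\mu$ be a valuated matroid of rank $k$ on $J$, with values in
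$\R\cup\{\infty\}$ and not identically $\infty$. We only use the
following property (\cite{DW92}): for every function $w\colon J\to\R$,
the $k$-element subsets $A$ minimising $\mu(A)-\sum_{c\in A}w(c)$ are
the bases of a matroid $N_w$. The symplectic Dressian of \cite{BO23}
consists of those $\mu$ for which, for every $I\subset J$ with $k-2$
elements, the minimum of $\mu(I\cup\{i,\bar i\})$ over all $i$ with
$i,\bar i\notin I$ is infinite or is attained at least twice.

\begin{cor}
Let $\mu$ lie in the symplectic Dressian. Then the regular subdivision
of $\conv\{A\in J_k\mid\mu(A)<\infty\}\subset\R^n$ defined by $\mu$
consists of symplectic matroid polytopes.
\end{cor}
\begin{proof}
The vertices of a cell are the admissible sets minimising
$\mu(A)-\sum_{c\in A}w(c)$ for some $w\in\R^n$. Such a $w$ satisfies
$w(\bar c)=-w(c)$, so its sum over $I\cup\{i,\bar i\}$ does not depend
on the pair $\{i,\bar i\}$ disjoint from $I$. Hence $N_w$ is isotropic.
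By theorem \ref{thm:iso} it has an admissible basis, so the minimum
over the admissible sets equals the minimum over all $k$-element sets.
The vertices of the cell are therefore the admissible bases of $N_w$,
and these form a symplectic matroid.
\end{proof}

\section{Root systems of type $D$}
\label{sec:D}

Let $n\geq2$. The Weyl group of $D_n$ acts on the same ground set $J$.
Its reflections are those of section \ref{sec:BC} except for the ones
that change a single sign. For $k<n$ the set $J_k$ is an orbit, while
$J_n$ splits into two orbits according to the parity of the number of
barred elements. An {\sl orthogonal matroid} is a Coxeter matroid for
this group in one of these orbits (\cite{VW01}, \cite{BGW03}).

\begin{thm}\label{thm:orth}
A nonempty subset $\B$ of one of these orbits is an orthogonal matroid
if and only if it satisfies {\rm(S1)} and {\rm(S2)} with the additional
requirement $a'\neq a$ in {\rm(b)}.
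\end{thm}
\begin{proof}
The exchange graph is the one in the proof of theorem \ref{thm:sympl}
with the arrows $\bar a\to a$ removed. Among the paths listed there,
these arrows occur only in alternative (b) with $a'=a$. So the stated
conditions are the axiom (E), and theorem \ref{thm:main} applies.
\end{proof}

This singles out the orthogonal matroids among the symplectic ones by a
condition on neighbouring bases.

\begin{cor}
A nonempty subset $\B$ of one of these orbits is an orthogonal matroid
if and only if it is a symplectic matroid with the following property:
whenever $A$ and $A^{a,a}$ are bases, there is an element $z$ free for
$A$ such that $A-a+z$ and $A-a+\bar z$ are bases.
\end{cor}
\begin{proof}
An orthogonal matroid is symplectic by theorems \ref{thm:sympl} and
\ref{thm:orth}. For $B=A^{a,a}$ we have $A\setminus B=\{a\}$, and no
element of $B$ is free for $A$. So the only alternative left in theorem
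\ref{thm:orth} is (c) with $a'=a$, which is the stated property.
Conversely, this property allows us to replace each use of (b) with
$a'=a$ by a use of (c).
\end{proof}

\begin{rem}
The table lists the number of arrows that suffices in (E) for some
orbits. In the last two rows the orbit itself serves as ground set.
\[
\begin{array}{llc}
\text{type}&\text{orbit}&\text{arrows}\\[1mm]
A_{n-1}&\text{subsets with $k$ elements}&1\\
A_{n-1}&\text{flags of $m$ subsets}&m\\
B_n,C_n,D_n&\text{admissible subsets with $n$ elements}&1\\
B_n,C_n,D_n&\text{admissible subsets with $k<n$ elements}&2\\
B_n,C_n,D_n&\text{flags of $m$ admissible subsets}&2m\\
E_6&\text{the $27$ minuscule weights}&2\\
E_7&\text{the $56$ minuscule weights}&3
\end{array}
\]
\end{rem}

\end{document}
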